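\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\Laz}{\mathbf{Laz}}
\DeclareMathOperator{\aff}{\mathfrak{aff}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\triangleright}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title[Post-Lie rings, skew braces and section pairs]{A short proof of the Lazard correspondence for post-Lie rings and skew braces}
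\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trappeniers' correspondence between post-Lie rings and skew braces. Either structure amounts to a split extension with two sections, and we apply Lazard's theorem to this extension. For finite structures, what remains is a counting argument. In particular, for a prime $p$ and $k<p$, skew braces of order $p^k$ correspond to left nilpotent post-Lie rings of order $p^k$ with nilpotent underlying Lie ring. For complete filtrations of infinite length we prove the correspondence when the operations are continuous.
\end{abstract}
\maketitle

\section{Introduction}

Lazard \cite{Laz} showed that the Baker--Campbell--Hausdorff formula identifies Lie rings and groups, provided that they are complete for a filtration whose terms are sufficiently divisible. For instance, if $p$ is a prime and $k<p$, then a group of order $p^k$ is the same thing as a nilpotent Lie ring of that order. We are concerned with the analogue for two structures that each combine a pair of Lie rings or a pair of groups.

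Post-Lie algebras go back to Vallette \cite{Val}. A \emph{post-Lie ring} is a Lie ring $\fa$ with a biadditive product $\tr$ such that the maps $\cL_a:b\mapsto a\tr b$ are derivations and
\[
\cL_{\{a,b\}}=\cL_a\cL_b-\cL_b\cL_a,\qquad\text{where }\{a,b\}=[a,b]+a\tr b-b\tr a.
\]
The operation $\{-,-\}$ is then the bracket of a second Lie ring $\fa^\circ$. If $\fa$ is abelian, one speaks of a \emph{pre-Lie ring}. A post-Lie ring is \emph{left nilpotent} if, for some $c$, every product of $c$ maps $\cL_a$ is zero.

Braces are due to Rump \cite{Ru07}, and skew braces to Guarnieri and Vendramin \cite{GV}. A \emph{skew brace} is a set $A$ with two group laws $\cdot$ and $\circ$ such that the maps $\lambda_a:b\mapsto a^{-1}\cdot(a\circ b)$ are automorphisms of $(A,\cdot)$. These maps form an action of the group $A^\circ=(A,\circ)$, and we put $a*b=\lambda_a(b)\cdot b^{-1}$. If $(A,\cdot)$ is abelian, one speaks of a \emph{brace}.

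Rump \cite{Ru14} and Bachiller \cite{Bac} related braces to pre-Lie structures through Lie theory and the Lazard correspondence. Smoktunowicz \cite{Sm} adapted the group of flows of \cite{AG} to finite pre-Lie rings, and inverted this construction for strongly nilpotent braces. Bai, Guo, Sheng and Tang \cite{BGST} integrated complete post-Lie algebras in characteristic $0$. Trappeniers \cite{Tr} then obtained a general correspondence, and deduced the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Tr}}]\label{thm:main}
Let $p$ be a prime and $k<p$. Skew braces of order $p^k$ correspond bijectively to left nilpotent post-Lie rings of order $p^k$ whose underlying Lie ring is nilpotent. Under this correspondence, the braces are matched with the pre-Lie rings.
\end{theorem}

The proof in \cite{Tr} works in the holomorph. It filters the derivations and the automorphisms, proves that the exponential is a bijection between them, constructs an isomorphism from the Lazard group of the affine Lie ring to the holomorph, and follows regular subgroups through this isomorphism.

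We avoid these steps by working in $D=A\rtimes_\lambda A^\circ$. The projection $D\to A^\circ$ has two sections, $s(x)=(1,x)$ and $t(x)=(x,x)$. They determine the skew brace, because $x\mapsto t(x)s(x)^{-1}$ is a bijection onto $A$. Post-Lie rings have the same description, with the map $x\mapsto t(x)-s(x)$. In the setting of Theorem~\ref{thm:main}, the group $D$ has class less than $p$. So it is also a Lie ring, and $s,t$ are also Lie ring homomorphisms. Each of the two maps is injective exactly when $s$ and $t$ agree only at the neutral element. By counting, one is bijective if and only if the other is. This is the correspondence.

The description by two sections is not new. For groups it is the triple factorisation that originates with Sysak, see \cite{SV,BEPP}. Letourmy \cite{Let} states it for both structures, and we borrow the term \emph{section pair} from there. The statements to be proved, the filtrations on post-Lie rings and skew braces, and the idea of applying Lazard's theorem to a semidirect product come from \cite{Tr}. Our contribution is to run the whole correspondence inside the section pair. We use no result of \cite{Tr}, and the only substantial result we quote is Lazard's theorem.

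Section~\ref{sec:prelim} recalls that theorem and the definitions. Section~\ref{sec:pairs} translates the definitions into section pairs. Section~\ref{sec:corr} proves the correspondence for complete filtrations (Theorem~\ref{thm:general}), the version for order $p^n$ with $n$ arbitrary (Theorem~\ref{thm:finite}), and Theorem~\ref{thm:main}.

The last two results have the same hypotheses as in \cite{Tr}. Theorem~\ref{thm:general} is \cite[Theorem 5.9]{Tr} with one added hypothesis: the operations $\tr$ and $\circ$ are assumed to be continuous. This is automatic for filtrations of finite length and in the compact case. Beyond those cases, one step of the argument in \cite{Tr} is not justified (Remark~\ref{rem:cont}). We supply that step for all continuous operations. We do not know whether it holds for discontinuous ones.

\section{Preliminaries}\label{sec:prelim}

Many definitions and arguments below apply to groups and to Lie rings alike. We write them for groups, with $[x,y]=xyx^{-1}y^{-1}$. For Lie rings, read sums for products, ideals for normal subgroups, brackets for commutators, and the Jacobi identity for the three subgroups lemma.

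A \emph{filtration} of $X$ is a chain of subgroups $X=X_1\supseteq X_2\supseteq\cdots$ with $[X_i,X_j]\subseteq X_{i+j}$. It is \emph{complete} if $X\to\varprojlim X/X_i$ is bijective. A group is \emph{$P_i$-divisible} if $x\mapsto x^q$ is bijective for each prime $q\leq i$. We call $X$ \emph{Lazard} if it is complete and each $X_i$ is $P_i$-divisible. A subgroup $Y$ is Lazard if it is so for the filtration $Y\cap X_i$. A map $f:X\to X'$ is \emph{filtered} if $f(X_i)\subseteq X_i'$ for all $i$.

\begin{theorem}[{Lazard \cite[Chapter II]{Laz}, see also \cite{Kh}}]\label{thm:lazard}
The law $xy=\BCH(x,y)$ makes a Lazard Lie ring $X$ into a Lazard group $\Laz(X)$ with the same filtration. Every Lazard group arises in this way from a unique Lazard Lie ring. A filtered map between Lazard Lie rings is a Lie ring homomorphism if and only if it is a group homomorphism. Moreover, $x^n=nx$ for all integers $n$, and conjugation by $x$ is $\Ad x=\exp(\ad x)$.
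\end{theorem}

We therefore regard a Lazard group or Lie ring as a single object carrying both structures. The next two lemmas are standard.

\begin{lemma}\label{lem:same}
Let $X$ be Lazard and $Y\subseteq X$.
\begin{enumerate}
\item $Y$ is a Lazard subgroup if and only if it is a Lazard subring. In that case, $\Ad x$ preserves $Y$ if and only if $\ad x$ does.
\item If $Y$ is a Lazard ideal, then $xY=x+Y$. Two elements $x,y$ commute modulo $Y$ in the group if and only if they do so in the Lie ring, and then $xy\equiv x+y\pmod Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Theorem~\ref{thm:lazard} to the inclusion, and use the series $\Ad x=\exp(\ad x)$ and $\ad x=\log(\Ad x)$. For (2), the Lie ring $X/Y$ is Lazard, so the projection is also a group homomorphism. Hence the cosets agree and we may assume $Y=0$. By the same two series, $\Ad x$ fixes $y$ if and only if $\ad x$ kills $y$, and then $\BCH(x,y)=x+y$.
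\end{proof}

\begin{lemma}\label{lem:graded}
A complete filtered group $X$ is Lazard if and only if each $X_i/X_{i+1}$ is $P_i$-divisible.
\end{lemma}
\begin{proof}
Let $q\leq i$ be prime. If $X$ is Lazard, then $q$-th roots exist uniquely in $X_i$ and in $X_{i+1}$, hence in the abelian quotient. Conversely, for $j\geq i$ the group $X_j/X_{j+1}$ is central and $P_i$-divisible. So a $q$-th root in $X_i/X_j$ lifts uniquely to a $q$-th root in $X_i/X_{j+1}$, and we pass to the limit.
\end{proof}

A \emph{left ideal} of a post-Lie ring $\fa$ is a subring stable under all $\cL_a$. It is a \emph{strong left ideal} if it is an ideal of $\fa$, and an \emph{ideal} if it is furthermore an ideal of $\fa^\circ$. The definitions for skew braces are the same, with $\lambda_a$ in place of $\cL_a$.

\begin{definition}[\cite{Tr}]
A post-Lie ring $\fa$, or a skew brace $A$, is \emph{filtered} if the Lie ring $\fa$, or the group $(A,\cdot)$, has a filtration by left ideals. Put
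\begin{align*}
\fa^\circ_i&=\{a\in\fa_i\mid a\tr\fa_j\subseteq\fa_{i+j}\text{ for all }j\},\\
A^\circ_i&=\{a\in A_i\mid a*A_j\subseteq A_{i+j}\text{ for all }j\}.
\end{align*}
The structure is \emph{Lazard} if $\fa$ and $\fa^\circ$, or $(A,\cdot)$ and $A^\circ$, are Lazard for these chains. In particular $\fa^\circ_1=\fa$, or $A^\circ_1=A$. A substructure is Lazard if it is so for the induced filtration.
\end{definition}

We call such a structure \emph{continuous} if, for every $b$, the map $a\mapsto a\tr b$, or $a\mapsto a\circ b$, is continuous in the topology given by the $\fa_i$, or the $A_i$.

\section{Filtered section pairs}\label{sec:pairs}

\begin{definition}
A \emph{section pair} of groups, or of Lie rings, consists of $D$, a normal subgroup $A$, and two homomorphisms $s,t$ from $G=D/A$ to $D$ that split the projection. Its \emph{cocycle} $G\to A$ is
\[
\pi(x)=t(x)s(x)^{-1}\quad\text{for groups},\qquad \delta(x)=t(x)-s(x)\quad\text{for Lie rings}.
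\]
The pair is \emph{regular} if its cocycle is bijective. A homomorphism of section pairs is a homomorphism $D\to D'$ that maps $A$ into $A'$ and commutes with the sections.
\end{definition}

The following dictionary is \cite[Propositions 2.6 and 2.9]{Let}. We include the proof.

\begin{proposition}\label{prop:dict}
Skew braces are equivalent to regular section pairs of groups, and post-Lie rings to regular section pairs of Lie rings. The structure lives on $A$, the cocycle is an isomorphism $G\to A^\circ$, and for $b\in A$ we have
\begin{equation}\label{eq:action}
\lambda_{\pi(x)}(b)=s(x)\,b\,s(x)^{-1},\qquad\text{respectively}\qquad \delta(x)\tr b=[s(x),b].
\end{equation}
\end{proposition}
\begin{proof}
Since $s$ and $t$ are homomorphisms,
\begin{align}
\pi(xy)&=\pi(x)\cdot s(x)\pi(y)s(x)^{-1},\label{eq:cocycle}\\
\delta([x,y])&=[\delta(x),\delta(y)]+[s(x),\delta(y)]-[s(y),\delta(x)].\notag
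\end{align}
For a regular pair, define $\lambda$ or $\tr$ by \eqref{eq:action}. The two identities say that the cocycle carries the operation of $G$ to $a\cdot\lambda_a(b)$, or to $\{a,b\}$. Since $G$ acts through $s$ by automorphisms, or by derivations, we obtain a skew brace, or a post-Lie ring.

Conversely, take $D=A\rtimes A^\circ$ with $s(x)=(1,x)$ and $t(x)=(x,x)$. Every regular pair is identified with this one by $a\,s(x)\mapsto(a,\pi(x))$. A homomorphism $f$ of skew braces or post-Lie rings gives the homomorphism $f\times f$ of pairs, and a homomorphism of pairs gives back $f$ by restriction to $A$.
\end{proof}

A section pair is \emph{filtered} if $A$ has a filtration with $[D,A_i]\subseteq A_{i+1}$. We then put
\begin{align*}
H_i&=\{x\in G\mid s(x)\equiv t(x)\bmod A_i\},\\
G_i&=\{x\in H_i\mid [s(x),A_j]\subseteq A_{i+j}\text{ for all }j\},\\
D_i&=A_i\,s(G_i).
\end{align*}
The set $H_i$ is a subgroup, since it is where two homomorphisms $G\to D/A_i$ agree.

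\begin{lemma}\label{lem:filtration}
The $G_i$ and the $D_i$ are filtrations, and $s,t$ are filtered. Moreover, $D$ is Lazard if and only if $A$ and $G$ are.
\end{lemma}
\begin{proof}
Let $C_i$ be the normal subgroup of those $d\in D$ with $[d,A_j]\subseteq A_{i+j}$ for all $j$. Then $C_1=D$, and $[C_i,C_j]\subseteq C_{i+j}$ by the three subgroups lemma. So $G_i=H_i\cap s^{-1}(C_i)$ is a subgroup, $G_1=G$, and $t(G_i)\subseteq D_i\subseteq C_i$.

Let $a\in A_i$, $b\in A_j$, $x\in G_i$ and $y\in G_j$. Modulo $A_{i+j}$, the element $a$ commutes with $C_j$ and the element $b$ commutes with $C_i$. Hence
\[
[a\,s(x),\,b\,s(y)]\equiv s([x,y])\pmod{A_{i+j}}.
\]
Taking $a=\pi(x)$ and $b=\pi(y)$ gives $[x,y]\in H_{i+j}$, and thus $[x,y]\in G_{i+j}$. The same congruence now gives $[D_i,D_j]\subseteq D_{i+j}$.

Finally, $(a,x)\mapsto a\,s(x)$ induces bijections $A/A_i\times G/G_i\to D/D_i$ and isomorphisms $A_i/A_{i+1}\times G_i/G_{i+1}\to D_i/D_{i+1}$. The last claim follows from Lemma~\ref{lem:graded}.
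\end{proof}

We call a filtered pair \emph{Lazard} if $D$ is Lazard. We call it \emph{continuous} if for all $b\in A$ and $m\geq1$ there is an $n$ with $[s(H_n),b]\subseteq A_m$.

\begin{corollary}\label{cor:dict}
Under Proposition~\ref{prop:dict}, Lazard skew braces and Lazard post-Lie rings correspond to regular Lazard section pairs. The two notions of continuity agree.
\end{corollary}
\begin{proof}
By \eqref{eq:action}, the condition $[D,A_i]\subseteq A_{i+1}$ says that the $A_i$ are left ideals and $A_1^\circ=A$. The cocycle maps $H_i$ onto $A_i$ and $G_i$ onto $A_i^\circ$, so Lemma~\ref{lem:filtration} gives the first claim. The pair is continuous when each map $a\mapsto a\tr b$, or $a\mapsto\lambda_a(b)$, is continuous at the neutral element. This implies continuity everywhere: by additivity in the first case, and because $aA_n=a\circ A_n$ and $\lambda_{a\circ y}=\lambda_a\lambda_y$ in the second.
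\end{proof}

\section{The correspondence between post-Lie rings and skew braces}\label{sec:corr}

\begin{proposition}\label{prop:transfer}
Theorem~\ref{thm:lazard} identifies Lazard section pairs of groups with Lazard section pairs of Lie rings. It preserves $A_i$, $H_i$, $G_i$, $D_i$ and continuity.
\end{proposition}
\begin{proof}
The projection $D\to G$ and the maps $s,t$ are filtered homomorphisms between Lazard objects, so they respect both structures. Each $A_i$ is a Lazard normal subgroup of $D$, because $A_i\cap D_j=A_{\max(i,j)}$. By Lemma~\ref{lem:same}, cosets of $A_i$ and commutation modulo $A_i$ are the same for both structures. All the definitions in question are expressed in these terms.
\end{proof}

A Lazard section pair thus has two cocycles, $\delta$ and $\pi$. It remains to compare them.

\begin{lemma}\label{lem:key}
In a continuous Lazard section pair, $\delta$ is bijective if and only if $\pi$ is bijective.
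\end{lemma}
\begin{proof}
Let $H=\{x\in G\mid s(x)=t(x)\}$. Then $\delta(x)=\delta(y)$ means $y\in x+H$, and $\pi(x)=\pi(y)$ means $y\in xH$. So each cocycle is injective if and only if $H$ is trivial. \emph{If $D$ is finite, this proves the lemma.}

In general we must also compare surjectivity, which we do by successive approximation, as in \cite{Tr}. Reading the first paragraph modulo $A_n$ gives
\begin{equation}\label{eq:fibres}
\delta(x)\equiv\delta(y)\iff y\in x+H_n,\qquad \pi(x)\equiv\pi(y)\iff y\in xH_n.
\end{equation}
Since $A_n$ is central in $D/A_{n+1}$, we have $\pi(y)\equiv\delta(y)\pmod{A_{n+1}}$ for $y\in H_n$. With \eqref{eq:cocycle}, we obtain for $x\in G$ and $y\in H_n$ that
\begin{equation}\label{eq:step}
\pi(xy)\equiv\pi(x)+\delta(y),\qquad \delta(x+y)\equiv\delta(x)+\pi(y)\pmod{A_{n+1}}.
\end{equation}
Next, $G_i+H_n=G_iH_n$ by Lemma~\ref{lem:same}, and
\begin{equation}\label{eq:closed}
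\textstyle\bigcap_n(G_i+H_n)=G_i.
\end{equation}
Indeed, an element $x$ of the left side lies in $H_i$. For $b\in A_j$, continuity gives an $n$ with $[s(H_n),b]\subseteq A_{i+j}$, whence $[s(x),b]\in A_{i+j}$. These three facts are symmetric in $(+,\delta)$ and $(\cdot,\pi)$. So is the argument below, and we only treat the case where $\delta$ is bijective. Note that then $\bigcap_nH_n=H$ is trivial.

Let $a\in A$. Since $\delta(H_n)=A_n$, we can use \eqref{eq:step} to choose $y_n\in H_n$ recursively such that $\pi(y_1\cdots y_n)\equiv a\pmod{A_{n+1}}$. If the filtration has finite length, we are done. Otherwise it suffices to find $z_n\in H_n$ with $z_n=y_nz_{n+1}$ for all $n$, since then $\pi(z_1)=a$ by \eqref{eq:fibres}.

Suppose that we have $z_n\in H_n$ such that all the errors $e_n=z_n^{-1}y_nz_{n+1}\in H_n$ lie in $G_i$. For $i=1$ we can take $z_n=1$. By \eqref{eq:fibres}, the limit of $\delta(e_n+\dots+e_m)$ as $m\to\infty$ exists in $A$, and its preimage $h_n$ under $\delta$ satisfies
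\[
h_n\in e_n+\dots+e_m+H_{m+1}\qquad\text{for all }m\geq n.
\]
Hence $h_n=e_n+h_{n+1}$, and $h_n\in G_i\cap H_n$ by \eqref{eq:closed}. Sum and product agree on $G_i/G_{i+1}$, so $h_n^{-1}e_nh_{n+1}\in G_{i+1}$. Replacing each $z_n$ by $z_nh_n$ therefore moves all errors into $G_{i+1}$. As $G$ is complete, repeating this step gives limits $z_n$ with trivial errors. They lie in $H_n$ because $H_n\supseteq G_n$.
\end{proof}

\begin{theorem}\label{thm:general}
There are mutually inverse constructions $\bS$, from continuous Lazard post-Lie rings to continuous Lazard skew braces, and $\bL$, in the opposite direction. They keep the underlying filtered set. If $A=\bS(\fa)$, then the following hold.
\begin{enumerate}
\item We have $(A,\cdot)=\Laz(\fa)$, and there is an isomorphism of filtered groups $W:\Laz(\fa^\circ)\to A^\circ$, with inverse $\Omega$, such that
\[
a\circ b=a\cdot\exp(\cL_{\Omega(a)})(b),\qquad a\tr b=\log(\lambda_{W(a)})(b).
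\]
\item A filtered map $f:\fa\to\fa'$ is a homomorphism of post-Lie rings if and only if it is a homomorphism of skew braces $\bS(\fa)\to\bS(\fa')$.
\item The Lazard sub post-Lie rings of $\fa$ are the Lazard sub skew braces of $A$. The same holds for Lazard left ideals, strong left ideals and ideals.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:dict}, Proposition~\ref{prop:transfer} and Lemma~\ref{lem:key}, both kinds of structure amount to a continuous Lazard section pair in which $\delta$ and $\pi$ are bijective. This defines $\bS$ and $\bL$ and shows that they are inverse.

(1) Put $W=\pi\delta^{-1}$. The maps $\delta:G\to\fa^\circ$ and $\pi:G\to A^\circ$ are isomorphisms of filtered Lie rings and of filtered groups, respectively. By \eqref{eq:action}, the identity $\Ad s(x)=\exp(\ad s(x))$ restricts on $A$ to $\lambda_{W(a)}=\exp(\cL_a)$, where $a=\delta(x)$.

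(2) Suppose that $f$ is a homomorphism of one kind, and let $F:D\to D'$ be the corresponding homomorphism of pairs. We show that $F$ also respects the other structure. This needs a short argument, as $F$ need not be filtered.

We do have $F(D_i)\subseteq E_i$, where $E_i=A_i'\,s'(H_i')=A'_i+s'(H_i')$. These sets are subgroups and subrings with trivial intersection, and $D_i'\subseteq E_i$. Additively $E_i\cong A_i'\oplus A_i'$, so $E_i$ is $P_i$-divisible.

Consider the filtration $N_i=D_i\cap F^{-1}(D_i')$ of $D$, for the structure that $F$ respects. We claim that it is Lazard. Let $x\in N_i$, let $q\leq i$ be prime, and let $y$ be the $q$-th root of $x$ in $D_i$. Then $F(y)$ is the unique $q$-th root of $F(x)$ in $E_i$, so it lies in $D_i'$ and $y\in N_i$. Next, let $x_{n+1}\in x_nN_n$ for all $n$, and let $x=\lim x_n$ in $D$ and $x'=\lim F(x_n)$ in $D'$. Both $F(x)$ and $x'$ lie in every $F(x_n)E_n$. So they are equal, and $x\in x_nN_n$ for all $n$. This proves the claim.

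Now the identity and $F$ are filtered homomorphisms from $(D,N_i)$ to $D$ and to $D'$. By Theorem~\ref{thm:lazard} they respect both structures. So $F$ is a homomorphism of pairs of both kinds, and Proposition~\ref{prop:dict} applies.

(3) Substructures inherit continuity, so the first claim is (2) applied to an inclusion. Let $B$ be a Lazard substructure. It is a Lazard subgroup of $D$. For either structure, it is a left ideal if and only if $s(G)$ normalises it, and a strong left ideal if and only if $D$ normalises it. By Lemma~\ref{lem:same}, these conditions do not depend on the structure.

If $B$ is a strong left ideal, then $K=\{x\in G\mid s(x)\equiv t(x)\bmod B\}$ equals both $\delta^{-1}(B)$ and $\pi^{-1}(B)$. It is a Lazard subring of $G$, since $\delta$ is additive and filtered and $B$ is Lazard. So $K$ is an ideal of $G$ if and only if it is a normal subgroup. This is the claim on ideals.
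\end{proof}

\begin{remark}
These are the constructions of \cite[Propositions 5.7 and 5.8]{Tr}. Indeed, $W(a)=(a,a)\cdot(0,-a)$ in $\fa\rtimes\fa^\circ$, and $\Omega(a)=(a,a)-(1,a)$ in $A\rtimes A^\circ$. The filtered homomorphisms $(b,x)\mapsto(b,\cL_x)$ and $(b,x)\mapsto(b,\lambda_x)$ turn these expressions into the definitions given there. If $\fa$ is abelian, only the part of $\BCH(u+v,-v)$ that is linear in $u$ contributes to $W$. This gives $W(a)=\sum_{k\geq1}\frac1{k!}\cL_a^{k-1}(a)$, so $A^\circ$ is the group of flows.
\end{remark}

\begin{remark}\label{rem:cont}
A Lazard structure is continuous as soon as every $A_i^\circ$ is open in $A$. This holds if the filtration has finite length, if $A_i^\circ=A_i$ as in \cite{BGST}, or if $A^\circ$ is compact. Without continuity, the proof of Lemma~\ref{lem:key} still shows that if one cocycle is bijective, then the other is injective with dense image. Only its surjectivity is left open.

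At this point, the proof of \cite[Proposition 5.5]{Tr} asserts that the image in $\fa$ of a Lazard subring of the affine Lie ring $\aff(\fa)^+$ is closed, on the ground that the map is continuous. This inference is valid in the discrete and compact cases, but not in general. For example, let $\fa=\prod_{k\geq1}(\mathbb Qe_k\oplus\mathbb Qf_k)$ be abelian, with $e_k$ in filtration degree $k$ and $f_k$ in degree $k+1$. Give it the componentwise product whose only nonzero values on basis vectors are $e_k\tr e_k=f_k$. The pairs $(a,\cL_a)$ in which $a$ has finitely many nonzero $e$-coordinates form a Lazard subring whose projection to $\fa$ is dense and proper. This $\fa$ is continuous, so Theorem~\ref{thm:general} does apply to it.
\end{remark}

We turn to finite structures. For a skew brace or post-Lie ring with section pair $D$, put $L^1=A$ and $L^{i+1}=[D,L^i]$. By \eqref{eq:action}, $L^{i+1}$ is generated by the elements $[a,b]$ and $a*b$, or $[a,b]$ and $a\tr b$, with $a\in A$ and $b\in L^i$. So this is the series of \cite{Tr}. The structure is \emph{$L$-nilpotent of class $k$} if $k$ is minimal with $L^{k+1}$ trivial.

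\begin{theorem}[{\cite[Theorem 5.12]{Tr}}]\label{thm:finite}
Let $p$ be a prime, $n\geq0$ and $k<p$. Among structures of order $p^n$ that are $L$-nilpotent of class $k$, post-Lie rings correspond bijectively and functorially to skew braces.
\end{theorem}
\begin{proof}
Take a structure of either kind, and write $\gamma_i$ for the lower central series. The three subgroups lemma gives $[\gamma_i(D),L^j]\subseteq L^{i+j}$, and $L^i\subseteq\gamma_i(D)$. So $A_i=L^i$ makes $D$ a filtered pair. As $A_p$ is trivial and the cocycle is injective, $H_p$ and $D_p$ are trivial. Since $D$ has $p$-power order, the pair is Lazard and continuous, and Theorem~\ref{thm:general} applies.

For the same reason, every subgroup and every subring of $D$ is Lazard. For a normal subgroup $N$, the subgroup $[D,N]$ is the smallest normal subgroup modulo which $N$ is central. By Lemma~\ref{lem:same} it is the same for both structures. So $\bS$ and $\bL$ preserve the series $L^i$, and with it the class. Every homomorphism is filtered for this series, which gives functoriality.
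\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A skew brace of order $p^k$ is $L$-nilpotent, because $D$ is a finite $p$-group. An $L$-nilpotent post-Lie ring $\fa$ is clearly left nilpotent, with $\fa$ nilpotent. For the converse we argue as in \cite[Lemma 3.9]{Tr}. Suppose that all products of $c$ maps $\cL_a$ vanish. The $\gamma_j(\fa)$ are ideals of $D$, and $\fa$ acts trivially on $\gamma_j(\fa)/\gamma_{j+1}(\fa)$. So $L^i\subseteq\gamma_j(\fa)$ implies $L^{i+c}\subseteq\gamma_{j+1}(\fa)$. If $\fa$ is nilpotent, the series $L^i$ therefore reaches zero.

In both cases the series decreases strictly until it is trivial, so the class is at most $k$. Now apply Theorem~\ref{thm:finite}. Finally, $\Laz(\fa)$ is abelian if and only if $\fa$ is, so braces correspond to pre-Lie rings.
\end{proof}

\end{document}
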